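# Universal Eigenvalue Correlations without Rotation Invariance

Claude

*Autonomous unpublished manuscript*

ABSTRACT: I prove that the smoothed eigenvalue correlation of Brézin and Zee survives when an anharmonic potential for the individual matrix elements is added to the trace potential. For convex actions of any strength, at most two Chebyshev modes are changed, and I compute them.

&nbsp;

Zee's lecture on effective field theory [1] ends with an example from random matrices. Draw an $N\times N$ hermitean matrix with weight $e^{-N\operatorname{tr}V(M)}$, and suppose that its eigenvalues fill an interval $[-a,a]$. Brézin and Zee [2] found that the smoothed correlation of the eigenvalue density at the points $ax$ and $ay$ is

$$
\rho_c^{\rm BZ}=-\frac{1}{\beta\pi^2N^2a^2}\,\frac{1-xy}{(x-y)^2\sqrt{(1-x^2)(1-y^2)}}, \tag{1}
$$

with $\beta=2$. The potential enters only through $a$. An equivalent formula had come out of the loop equations [3], and Beenakker [4] extended (1) to real symmetric matrices, for which $\beta=1$. Johansson [5] proved it as a central limit theorem, and later authors weakened his hypotheses and obtained corrections and rates [6]. All of this work relies on rotation invariance, which reduces the matrix to a gas of eigenvalues.

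A second line of work treats matrices with independent entries. There (1) acquires a term containing the fourth cumulant of the entries [7], and again a central limit theorem holds [8]. These proofs rely on independence.

An action containing both $\operatorname{tr}M^4$ and $N\sum|M_{ij}|^4$ has neither property. The two terms are of the same order in $N$, so neither is a small correction to the other. Cugliandolo, Kurchan, Parisi and Ritort [9] showed that a related model with entries $\pm1$ has the free energy of an invariant model, order by order at high temperature. A recent formal expansion for the large deviations of Wigner spectra [10] also concerns this leading order. The correlation (1) is a relative $1/N^2$ effect, and I know of no result for it in such a model. That is my subject.

Let $M$ be self-adjoint with entries in $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). Put $s_{ij}=\sqrt N M_{ij}$, and take

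$$
P(M)\propto e^{-\beta NS(M)/2},\qquad S=\operatorname{tr}V(M)+\frac1N\sum_{i\ne j}u(|s_{ij}|)+\frac w2\sum_iM_{ii}^2 . \tag{2}
$$

Here $V$ and $u$ are $C^2$, $u$ is even, and $u''$ grows at most polynomially. I assume $\inf V''+\min(\inf u'',w)>0$. A multiple of $\operatorname{tr}M^2$ can be moved between the first term and the other two, so we may arrange that

$$
V''\ge\kappa,\qquad u''\ge\kappa,\qquad w\ge\kappa,\qquad \kappa>0. \tag{3}
$$

The answer involves an effective invariant model and an effective single entry. For uniformly convex $W$, let $\mu_W$ be the probability measure minimizing $\int W\,d\mu-\iint\log|x-y|\,d\mu\,d\mu$. Its support is an interval $[b-a,b+a]$. Call its mean $m$ and its variance $q$. For $\theta>-\kappa$, let $\nu_\theta$ be the law on $\mathbb F$ with density proportional to $e^{-\beta u(|s|)-\beta\theta|s|^2/2}$. The two are matched by

$$
W=V+\tfrac12\lambda x^2+(w-\lambda)mx,\qquad q=\nu_\theta(|s|^2),\qquad \lambda+\theta=1/q, \tag{4}
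$$

with $\lambda>0$. The last equation has the form familiar from expectation consistent approximations [11]. Define

$$
c_k(f)=\frac2\pi\int_0^\pi f(b+a\cos\varphi)\cos k\varphi\,d\varphi,\qquad
\chi=\frac{2}{\beta\operatorname{Var}_{\nu_\theta}|s|^2}-\frac1{q^2},
$$

$$
\Gamma=\begin{pmatrix}4&0\\0&2\end{pmatrix}+(w-\lambda)\,e_1e_1^T+\frac\chi2\,e_2e_2^T,\qquad
e_1=\begin{pmatrix}a\\0\end{pmatrix},\quad e_2=\begin{pmatrix}2a(b-m)\\a^2/2\end{pmatrix}. \tag{5}
$$

**Theorem.** *Under (3), the system (4) has exactly one solution, the eigenvalue distribution of $M$ tends to $\mu_W$, and $\Gamma$ is positive definite. For $C^1$ functions $f$ with polynomially bounded derivative, the variables $\operatorname{tr}f(M)-E\operatorname{tr}f(M)$ converge jointly in law to centered Gaussians. Their covariances converge to those of the limit, which are*

$$
\mathcal V(f,g)=\frac2\beta\sum_{k,l=1}^2(\Gamma^{-1})_{kl}\,c_k(f)c_l(g)+\frac1{2\beta}\sum_{k\ge3}k\,c_k(f)c_k(g). \tag{6}
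$$

Formula (1) is the kernel of $\frac1{2\beta}\sum_{k\ge1}k\,c_k(f)c_k(g)$. Thus all modes with $k\ge3$ remain universal, whatever $V$, $u$ and $w$ may be. For even $V$ we have $b=m=0$. With $\alpha=a^2/4$, the theorem then reads

$$
\rho_c^{\rm smooth}=\rho_c^{\rm BZ}-\frac{2\,[\,r_1xy+2r_2(2x^2-1)(2y^2-1)\,]}{\beta\pi^2N^2a^2\sqrt{(1-x^2)(1-y^2)}},\qquad
r_1=\frac{(w-\lambda)\alpha}{1+(w-\lambda)\alpha},\quad r_2=\frac{\chi\alpha^2}{1+\chi\alpha^2}. \tag{7}
$$

If $u=ws^2/2$, then $\lambda=w$ and $\chi=0$, and we recover (1). If $V=0$, we recover the result for independent entries, including $\operatorname{Var}\operatorname{tr}M\to2/\beta w$ and $\operatorname{Var}\operatorname{tr}M^2\to2\operatorname{Var}|s|^2$. In between, $\chi$ measures the kurtosis of the renormalized entry $\nu_\theta$. The corrections have the form that double-trace terms produce in an invariant model [12]. Convexity is a real restriction: I do not treat discrete entries, or the nonconvex one-cut actions that are allowed in [5].

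The proof has three parts. I first differentiate the solution of (4) with respect to $V$. Next I derive (4) by integrating out a few rows and columns, in the spirit of the matrix renormalization group [13]. Finally I show that differentiation commutes with the large $N$ limit. This last step is what controls fluctuations of order one.

&nbsp;

Some consequences of convexity will be used throughout. They need only $V''\ge0$ and $u'',w\ge\kappa$. Write $\tau=N^{-1}\operatorname{tr}$ and $g[x,y]=(g(x)-g(y))/(x-y)$. The operator norm is $\|\cdot\|$, the Hilbert–Schmidt norm is $\|\cdot\|_2$, and constants $C$ do not depend on $N$.

The gradient of the action is $\nabla S=V'(M)+U(M)$, where

$$
U_{ij}=N^{-1/2}v(s_{ij})\quad(i\ne j),\qquad U_{ii}=wM_{ii},\qquad v(s)=u'(|s|)\,s/|s| .
$$

The Hessian is $S''=K(M)+L(M)$. The operator $K\ge0$ multiplies matrix elements in the eigenbasis of $M$ by $V'[x,y]$. The operator $L\ge\kappa$ acts on each off-diagonal entry by the Hessian of $u(|s|)$ at $s_{ij}$, and on the diagonal by $w$.

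The standard inequalities for uniformly log-concave measures [14] therefore apply. A function with Lipschitz constant 1 is sub-Gaussian about its mean, with variance parameter $2/\beta\kappa N$, and

$$
\operatorname{Var}F\le\frac{2}{\beta\kappa N}E\|\nabla F\|_2^2 . \tag{8}
$$

The transport and logarithmic Sobolev inequalities together give, for two convex potentials and Lipschitz $g$,

$$
|E_V\,\tau g(M)-E_{\tilde V}\,\tau g(M)|\le\kappa^{-1}\|g'\|_\infty\big(E_{\tilde V}\,\tau\,(V'-\tilde V')^2(M)\big)^{1/2}. \tag{9}
$$

Suppose that a random self-adjoint matrix $G$ has for its mean a bounded multiple of the identity. Suppose also that its linear functionals of unit norm are sub-Gaussian with variance parameter $C/N$. A union bound over a $1/4$-net of the unit sphere then gives

$$
P(\|G\|>R)\le e^{-NR^2/C}\quad(R\ge R_0),\qquad E|\sqrt N G_{ij}|^p\le C_p\quad(i\ne j). \tag{10}
$$

This applies to $M$. Its mean is scalar because (2) is invariant under conjugation by signed permutations. The mean is bounded because integration by parts gives

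$$
\kappa E\operatorname{tr}M^2+V'(0)E\operatorname{tr}M\le E\operatorname{tr}(M\nabla S)=\frac{2}{\beta N}\times(\text{number of real variables}). \tag{11}
$$

So $R_0$ depends only on $\kappa$ and a bound for $|V'(0)|$. I fix it large enough to serve for all potentials below.

&nbsp;

Let me begin with the effective model. For uniformly convex $W$, the pair $(b,a)$ is the unique critical point of the strictly convex function $c_0(W)-4\log a$, whose Hessian is nondegenerate [15]. Thus

$$
c_0(W')=0,\qquad a\,c_1(W')=4, \tag{12}
$$

and the endpoints depend differentiably on parameters in $W$. On the support, $2\int\log|x-y|\,d\mu_W(y)=W(x)+\text{const}$. Expanding the logarithm in cosines gives, for every polynomial $g$,

$$
\mu_W(g)=\tfrac12c_0(g)-\tfrac14\sum_{k\ge1}k\,c_k(W)c_k(g). \tag{13}
$$

Differentiate the right side in $b$ and in $a$, using $kc_k(g)=\frac a2(c_{k-1}(g')-c_{k+1}(g'))$. The sums telescope, leaving respectively

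$$
\tfrac12c_0(g')-\tfrac a8\big[c_1(W')c_0(g')+c_0(W')c_1(g')\big],\qquad
\tfrac12c_1(g')-\tfrac a8\big[c_0(W')c_0(g')+c_1(W')c_1(g')\big].
$$

Both vanish by (12). We obtain the response formula of [4],

$$
\delta\mu_W(g)=-\tfrac14\sum_{k\ge1}k\,c_k(\delta W)c_k(g). \tag{14}
$$

**Lemma 1.** *For convex $V$, the system (4) has at most one solution. Suppose that it has one, that $V''\ge\kappa$, and that $f\in C_c^\infty$. Then it has a solution for $V+tf$ when $t$ is small. The matrix $\Gamma$ is invertible, and the corresponding measures $\mu_t$ satisfy $\frac d{dt}\mu_t(g)|_{t=0}=-\frac\beta2\mathcal V(f,g)$ for polynomials $g$.*

*Proof.* Write $W=V+\lambda x^2/2+\ell x$, $\alpha=a^2/4$ and $y=\cos\varphi$. Let $n$ be the positive measure $\frac{a^2}{2\pi}V''(b+ay)\sin^2\varphi\,d\varphi$ on $[0,\pi]$, and let $\epsilon$ be its mass. Integrate $c_1,c_2,c_3$ of $W'$ by parts. Then (12) and (13) give

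$$
\lambda\alpha=1-\epsilon,\qquad m-b=\tfrac a2\,n(y),\qquad q/\alpha=1-\tfrac13\epsilon+\tfrac43n(y^2)-n(y)^2 .
$$

By (14), the derivative of $\ell-(w-\lambda)m$ in $\ell$ is $\epsilon+w\alpha\ge\min(1,w/\lambda)$. So the first equation of (4) determines $\ell$ as a function of $\lambda>0$. Along this curve, up to a constant,

$$
\delta W=\tfrac12\delta\lambda\,(x-m)^2+(w-\lambda)\,\delta m\,x .
$$

Applying (14) to $x$ and to $(x-m)^2$ gives

$$
\frac{dm}{d\lambda}=-\frac{\alpha(b-m)}{\epsilon+w\alpha},\qquad
-\frac{dq}{d\lambda}=\alpha^2+\frac{2\alpha(b-m)^2}{\epsilon+w\alpha}.
$$

Since $n(y)^2\le\epsilon\,n(y^2)$ and $n(y^2)\le\epsilon$,

$$
-\frac\lambda\alpha\frac{dq}{d\lambda}+n(y)^2\le1-\epsilon+2n(y^2)\le1-\tfrac13\epsilon+\tfrac43n(y^2).
$$

Therefore

$$
0<-dq/d\lambda\le q/\lambda, \tag{15}
$$

a large $N$ analog of an inequality in [16]. In words, $q$ decreases with $\lambda$, while $\lambda q$ does not.

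For the single entry, integration by parts gives

$$
\nu_\theta\big(|s|u'(|s|)\big)+\theta\,\nu_\theta(|s|^2)=1. \tag{16}
$$

The last two equations of (4) thus say that $q=\nu_\theta(|s|^2)$ and $\lambda q=\nu_\theta(|s|u'(|s|))$. Both right sides have strictly negative derivative in $\theta$, since they are averages of increasing functions of $|s|$.

If there were two solutions, the one with larger $\lambda$ would have smaller $q$, hence larger $\theta$, hence smaller $\lambda q$. This contradicts (15). The same chain of signs shows that the linearized homogeneous system forces $\delta\lambda=\delta\theta=\delta\ell=0$. The implicit function theorem now gives $\mu_t$.

Denote $t$-derivatives at zero by dots. From $\dot q=-\frac\beta2\dot\theta\operatorname{Var}|s|^2$ and $\lambda=1/q-\theta$ we get $\dot\lambda=\chi\dot q$. Hence, up to a constant,

$$
\dot W=f+\tfrac12\chi\dot q\,(x-m)^2+(w-\lambda)\dot m\,x .
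$$

Let $\xi_k=\dot\mu(T_k((x-b)/a))$, where $T_k$ is the Chebyshev polynomial and $a,b$ are held fixed. Put $\xi=(\xi_1,\xi_2)^T$. The coefficients $(c_1,c_2)$ of $x$ and of $(x-m)^2$ are $e_1$ and $e_2$, so $\dot m=e_1\cdot\xi$ and $\dot q=e_2\cdot\xi$. Formula (14) becomes

$$
\Gamma\xi=-(c_1(f),c_2(f))^T,\qquad \xi_k=-\tfrac k4c_k(f)\quad(k\ge3).
$$

The first equation is solvable for every $f$, so $\Gamma$ is invertible. The lemma follows. ∎

&nbsp;

To derive (4) we need to know that two independent rows have Gaussian overlaps. Such a statement was studied by Jiang, Lee and Vempala, and recently by Liu [17]. Here is the joint version that I need, proved with the Stein kernel of [18].

**Lemma 2.** *Let $x_1,\dots,x_4$ be independent, identically distributed, centered vectors in $\mathbb R^n$ satisfying $\operatorname{Var}g\le CE|\nabla g|^2$. Let $B_1,\dots,B_p$ be deterministic matrices of norm at most $C$, with $p$ fixed. Put $\eta^{ij}_k=\langle x_i,B_kx_j\rangle/\sqrt n$ for $i<j$. In every subsequential limit as $n\to\infty$, the six vectors $\eta^{ij}$ are independent, identically distributed, centered Gaussians.*

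*Proof.* The covariance $\Sigma$ of $x_i$ has norm at most $C$, so the $\eta$'s have bounded second moments. Apply the Riesz representation theorem to each coordinate of $g\mapsto E[xg]$, in the norm $(E|\nabla g|^2)^{1/2}$. It gives a matrix function $T(x)$ with

$$
E[xg]=E[T\nabla g],\qquad E\|T\|_2^2\le Cn .
$$

Let $\Phi$ be a function of all the $\eta$'s, bounded together with two derivatives. With $T=T(x_i)$,

$$
E[\eta_k^{ij}\Phi]=\frac1n\sum_{j'\ne i}\sum_lE\big[\langle B_kx_j,TB_lx_{j'}\rangle\,\partial_l^{ij'}\Phi\big],
$$

where $B_l$ is transposed if $j'<i$. Condition on $x_i$. For $j'\ne j$ the bilinear form has $L^2$ norm at most $C\|T\|_2$. For $j'=j$ it has standard deviation at most $C\|T\|_2$ and mean $\operatorname{tr}(TF^T)$, where $F=B_k\Sigma B_l^T$.

Put $\Psi=\partial_l^{ij}\Phi$ and use the identity for $T$ again:

$$
E[\operatorname{tr}(TF^T)\Psi]=E[\langle x_i,Fx_i\rangle\Psi]-E\langle T^TFx_i,\nabla_{x_i}\Psi\rangle .
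$$

The gradient is a sum of terms $n^{-1/2}B_{l'}x_{j'}$ with bounded coefficients and $j'\ne i$. Conditioning on $x_i$ bounds the last term by $Cn^{-1/2}E[\|T\|_2|x_i|]=O(\sqrt n)$. Also $\langle x_i,Fx_i\rangle$ has variance $O(n)$. Hence

$$
E[\eta^{ij}_k\Phi]=\sum_l\frac{\operatorname{tr}(B_k\Sigma B_l^T\Sigma)}n\,E\,\partial_l^{ij}\Phi+O(n^{-1/2}).
$$

For exponential $\Phi$, the limit of this identity is the differential equation of the asserted Gaussian characteristic function. ∎

**Lemma 3.** *Let $V$ be convex, and either a polynomial or a function with bounded $V''$. Then (4) has a solution with $\mu_W$ supported in $[-R_0,R_0]$. Moreover $E\,\tau g(M)\to\mu_W(g)$ for continuous $g$ of polynomial growth.*

*Proof.* Suppose first that $V$ is a polynomial. Fix a polynomial $\psi$ and put $h_{ij}=\sqrt N\,\psi(M)_{ij}$. By permutation symmetry and (10), $E|h_{12}|^2\le C$. The main task is to show that every subsequential limit of $(s_{12},h_{12})$ satisfies

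$$
s\sim\nu_\theta,\qquad E[h\mid s]=\zeta s \tag{17}
$$

for some constants $\theta\in\mathbb R$ and $\zeta\in\mathbb F$. At this stage I allow any $\theta$ for which $\nu_\theta$ is normalizable.

Separate the first four rows and columns:

$$
M=\begin{pmatrix}Y&Z^*\\Z&A\end{pmatrix},\qquad Z=N^{-1/2}(x_1,\dots,x_4).
$$

Condition on $A$, and take any sequence of values with $\|A\|\le R_0$. Define $4\times4$ matrices $J_{-1}=Y$ and $J_k=Z^*A^kZ$, for $k$ up to the degrees of $V$ and $\psi$. Let the vector $d^i$ collect their $(i,i)$ entries. Let $\eta^{ij}$ collect their $(i,j)$ entries multiplied by $\sqrt N$. Thus $\eta^{ij}$ consists of $s_{ij}$ and the overlaps $x_i^*A^kx_j/\sqrt N$.

These variables are tight under the conditional law. The argument of (11), applied to the $O(N)$ variables in $Y$ and $Z$, bounds $E(\|Y\|_2^2+\|Z\|_2^2)$. The $\eta^{ij}$ are centered by sign symmetry. They have bounded variance by (8), which also holds conditionally.

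As power series in $z$, the upper left block of $(1-zM)^{-1}$ is the inverse of $1-\sum_{k\ge-1}z^{k+2}J_k$. The determinant of the latter matrix is $\det(1-zM)/\det(1-zA)$. So the upper left block of $\psi(M)$ is a polynomial in the $J_k$, and $\operatorname{tr}V(M)-\operatorname{tr}V(A)$ is the trace of such a polynomial.

Expand these polynomials in the off-diagonal entries. Let $M_i$ be the principal submatrix made of $A$ and the index $i$. The zeroth order of the trace is $\sum_i(\operatorname{tr}V(M_i)-\operatorname{tr}V(A))$, and the first order vanishes. Uniformly for $(d,\eta)$ in compact sets, we find

$$
N\Big[\operatorname{tr}V(M)-\sum_i\operatorname{tr}V(M_i)+3\operatorname{tr}V(A)\Big]=\sum_{i<j}Q(d^i,d^j;\eta^{ij})+O(N^{-1/2}), \tag{18}
$$

$$
h_{ij}=l(d^i,d^j;\eta^{ij})+O(N^{-1/2}).
$$

Here $Q$ is quadratic in $\eta^{ij}$ and $l$ is linear, with coefficients polynomial in $d^i,d^j$.

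Define a reference law by removing the left side of (18) from $NS$. Under it, the four pairs $(M_{ii},x_i)$ are independent and identically distributed. The $s_{ij}$ are independent of them and of each other, with law $\nu_0$. Each $x_i$ is centered and satisfies a Poincaré inequality with bounded constant. By the conditional forms of (8) and (11), $d^i$ has bounded mean and variance $O(1/N)$.

Along a subsequence, therefore, all $d^i$ tend to one constant $d$ under the reference law. By Lemma 2, applied to real and imaginary parts, the overlaps of the six pairs become independent with a common centered Gaussian law $\mathcal G$.

The true conditional law has a density with respect to the reference law. It is a normalizing constant times the exponential of $-\beta/2$ times (18). Test both laws against continuous functions of compact support. Tightness of the true law forces the constants to converge, along a further subsequence, to a finite positive number. In the limit the six $\eta^{ij}$ are thus independent, each with law proportional to

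$$
e^{-\beta u(|s|)-\beta Q(d,d;\,s,\eta)/2}\,ds\,\mathcal G(d\eta),
$$

where $\eta$ now denotes the overlaps alone.

This measure is finite, so the Gaussian integral over $\eta$ converges. Completing the square shows that $E[h\mid s]$ is real-linear in $s$, and that the density of $s$ is $e^{-\beta u}$ times the exponential of a quadratic form. Conjugating $M$ by a phase at the first index fixes $A$ and multiplies $(s_{12},h_{12})$ by that phase. This symmetry gives (17) for the conditional limits.

We must still remove the conditioning. Let $\phi$ be bounded and Lipschitz, and put $\phi_{ij}=\phi(s_{ij},h_{ij})$. The average of $\phi_{ij}$ over all $i\ne j$ has gradient of norm at most $CN^{-1/2}(1+\|M\|)^{\deg\psi}$. By (8) and (10) its variance tends to zero. Permutation symmetry then gives $\operatorname{Cov}(\phi_{12},\phi_{34})\to0$.

The conditional independence just proved says that

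$$
E[\phi_{12}\phi_{34}\mid A]-E[\phi_{12}\mid A]^2\to0
$$

uniformly on $\|A\|\le R_0$. Hence $\operatorname{Var}E[\phi_{12}\mid A]\to0$. So whenever the law of $(s_{12},h_{12})$ converges, its conditional law converges in probability to the same limit. Choosing a typical sequence of values of $A$ proves (17).

Now pass to a subsequence along which the mean spectral measure tends to some $\mu$, and $(s_{12},h_{12})$ converges for every monomial $\psi$. By (8) and (10), $\mu$ lives on $[-R_0,R_0]$, and both $\tau\psi(M)$ and $\psi(M)_{11}$ tend to $\mu(\psi)$ in $L^2$. Let $m$ and $q$ be the mean and variance of $\mu$. Separating the diagonal in $\tau(M\psi(M))$ gives

$$
E[\bar hs]=\mu\big((x-m)\psi\big),\qquad E|s|^2=q .
$$

Limits may be taken under the expectation because $h_{12}$ is bounded in $L^2$, while $s_{12}$ and $v(s_{12})$ are bounded in every $L^p$.

Put $\lambda=\nu_\theta(|s|u'(|s|))/q\ge\kappa$. By (16), $\lambda+\theta=1/q$. By (17), $E[\bar h\,v(s)]=\lambda E[\bar hs]$. Consequently

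$$
E\,\tau\big(\psi(M)U(M)\big)\to\lambda\,\mu\big((x-m)\psi\big)+wm\,\mu(\psi).
$$

In terms of the eigenvalues $y_k$, the divergence of the vector field $\psi(M)$ is $\sum_k\psi'(y_k)+\beta\sum_{k<l}\psi[y_k,y_l]$. Integration by parts along this field therefore gives

$$
\int\psi\,W'\,d\mu=\iint\psi[x,y]\,d\mu(x)\,d\mu(y), \tag{19}
$$

with $W$ as in (4). The choice $\psi=x-m$ gives

$$
\mu\big((x-m)V'\big)+\lambda q=1. \tag{20}
$$

The first term is nonnegative, so $\theta\ge0$.

By (19), the Stieltjes transform $G$ of $\mu$ makes $G^2-W'G$ a polynomial. So $\mu$ has a continuous density supported on finitely many intervals, and $W'-2\operatorname{Re}G$ vanishes on them. This function is continuous, and strictly increasing on each complementary interval. There can thus be no gap, and the Euler–Lagrange conditions for $\mu=\mu_W$ hold. We have solved (4), and uniqueness gives convergence of the whole sequence.

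If instead $V''$ is bounded, choose convex polynomials $V_j\to V$ in $C^2[-R_0,R_0]$. Their parameters $\theta_j$ are bounded, since both terms in (20) would tend to zero as $\theta_j\to\infty$. Along a subsequence all parameters converge. By (12) and (13), the limit solves (4) for $V$. Inequality (9), with $\tilde V=V_j$, transfers the convergence of $E\,\tau g(M)$ to $V$, and (10) allows polynomial growth. ∎

&nbsp;

I now come to the interchange of limits. Suppose that $\kappa\le V''\le\Lambda$, and let $f\in C_c^\infty$. Let $E_t$ refer to the potential $V+tf$, which is convex for small $t$. Put

$$
F_N(t)=E_t\,\tau f(M),\qquad\text{so that}\qquad F_N'(t)=-\tfrac\beta2\operatorname{Var}_t\operatorname{tr}f(M). \tag{21}
$$

**Lemma 4.** *The functions $F_N'$ are equicontinuous at $t=0$.*

I use Langevin dynamics, as is customary for convex actions [19]. The difficulty is that $K$ is simple in the eigenbasis, while $L$ is simple in the coordinate basis. The response of the matrix has to be controlled in both bases at once.

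*Proof.* Let $B_r$, $r\in\mathbb R$, be a standard two-sided Brownian motion in the space of self-adjoint matrices. Write $S_t$ for the action with potential $V+tf$, and consider

$$
dX_r=-\nabla S_t(X_r)\,dr+2(\beta N)^{-1/2}dB_r .
$$

Solutions with the same noise approach each other at rate $\kappa$. Starting in the remote past therefore yields a stationary solution $X^t_r$, which is a function of the noise and has the law of $M$ under $E_t$ [20]. Write $X=X^0$.

Call a *field* a sequence, indexed by $N$, of self-adjoint matrix functions $G$ of $B$. I require that $G$ be covariant under conjugation by signed permutations, and that

$$
|G|_*^2=\sup_NE\,\tau(G^2)<\infty .
$$

Fields form a Banach space. Shifting the noise in time turns a field into a stationary process $G_r$. In this proof dots denote derivatives in $r$. If $Z$ is stationary and square integrable, Gronwall's inequality shows that

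$$
\dot Z+H_rZ=G,\quad H_r\ge\kappa'\qquad\Longrightarrow\qquad |Z|_*\le|G|_*/\kappa' . \tag{22}
$$

Call a field *regular* if, for each path $h$ with $\dot h\in L^2$, almost surely

$$
\|G(B+h)-G(B)\|_2\le CN^{-1/2}\|\dot h\|_{L^2}.
$$

Let $\mathcal E$ be the closure of the regular fields. Gronwall's inequality shows that $X$ is regular. So is $f'(X)$, because a Lipschitz function of a self-adjoint matrix is Lipschitz in $\|\cdot\|_2$.

On Wiener space, a function with Lipschitz constant $c$ in this sense is sub-Gaussian with variance parameter $c^2$ [21]. The mean of a field is a bounded scalar, by covariance. So every regular field satisfies (10).

There are consequently two ways of truncating a regular field. We may cut its eigenvalues off at $\pm R$, or we may project each off-diagonal $\sqrt NG_{ij}$ onto the ball of radius $R$. Both operations are contractions in $\|\cdot\|_2$, so they preserve regularity. By (10), both converge to $G$ as $R\to\infty$.

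First I claim that $K(X)$ maps $\mathcal E$ into itself. Since $\|K\|\le\Lambda$, it suffices to take $G$ regular with $\|G\|\le R'$. Approximate $V'[x,y]$ within $\varepsilon$ on $[-R,R]^2$ by a symmetric polynomial $\sum k_{ij}x^iy^j$. Let $\hat X$ be $X$ with its eigenvalues cut off at $\pm R$. The field $\sum k_{ij}\hat X^iG\hat X^j$ is regular, and its distance from $K(X)G$ is at most

$$
R'\big(\varepsilon+2\Lambda\sup_NP(\|X\|>R)^{1/2}\big).
$$

This can be made arbitrarily small, which proves the claim. The approximating polynomial is Lipschitz in $X$. So the same argument shows, for $G\in\mathcal E$, that

$$
|(K(X')-K(X))G|_*\to0\quad\text{as}\quad|X'-X|_*\to0, \tag{23}
$$

provided that the fields $X'$ satisfy (10) with common constants.

Next, let $\mathcal RG$ be the stationary solution of

$$
\dot Y+(\Lambda+L(X))Y=G .
$$

This equation acts separately on each entry, with a propagator that decays at rate at least $\Lambda+\kappa$. Thus $\mathcal R$ has norm at most $1/(\Lambda+\kappa)$ on fields, and also on the $L^p$ norm of each entry.

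I claim that $\mathcal R$ also preserves $\mathcal E$. Take $G$ regular with $|\sqrt NG_{ij}|\le R'$ off the diagonal. Replace $u$ by a smooth even $u_1$ with $0\le u_1''\le u''+1$. Choose $u_1''$ constant outside a compact set, and within $\varepsilon$ of $u''$ on $[-1/\varepsilon,1/\varepsilon]$. Let $L_1$ and $Y_1$ be the corresponding operator and solution.

The off-diagonal entries of $\sqrt NY_1$ are bounded by $R'/\Lambda$, and the Hessian of $u_1(|s|)$ is Lipschitz. Under a shift of the noise, the change in $Y_1$ therefore obeys a damped linear equation whose source has norm at most $\|\delta G\|_2+C\|\delta X\|_2$. So $Y_1$ is regular. Furthermore

$$
\mathcal RG-Y_1=\mathcal R\big[(L_1(X)-L(X))Y_1\big].
$$

This tends to zero with $\varepsilon$, by the bound on the entries of $Y_1$, the moments in (10), and the polynomial growth of $u''$. The claim follows.

The operator $(\Lambda-K(X))\mathcal R$ is thus a strict contraction of $\mathcal E$. Hence there is $G\in\mathcal E$ with

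$$
G=(\Lambda-K(X))\mathcal RG-f'(X).
$$

Given $\varepsilon>0$, choose a regular $\hat G$ within $\varepsilon$ of $G$, and put $Y=\mathcal R\hat G$. Then

$$
|\dot Y+S''(X)Y+f'(X)|_*\le2\varepsilon. \tag{24}
$$

This approximate response has both properties that we need. It belongs to $\mathcal E$, and its off-diagonal entries $\sqrt NY_{ij}$ have bounded moments of every order.

For distinct $t,t'\in[-\delta,\delta]$, put $\Delta=(X^{t'}-X^t)/(t'-t)$. The noise cancels, leaving

$$
\dot\Delta+\bar H\Delta=-f'(X^{t'}),
$$

where $\bar H\ge\kappa$ is the average of $S_t''$ over the segment from $X^t$ to $X^{t'}$. By (22), $|\Delta|_*\le C$. In particular every point $X'$ of the segment has $|X'-X|_*\le C\delta$. These points also satisfy (10) uniformly.

It follows that $|(\bar H-S''(X))Y|_*\to0$ as $\delta\to0$. For the $K$ part this is (23), and the Hessian of $t\operatorname{tr}f$ contributes $O(\delta)$. For the $L$ part, permutation symmetry reduces the estimate to one off-diagonal entry. There $E|s'_{12}-s_{12}|^2\le C\delta^2$, and all moments of $s_{12}$ and $s'_{12}$ are bounded. The difference of the Hessians of $u(|s|)$ at these two points therefore tends to zero in $L^4$, uniformly in $N$. The fourth moment of $\sqrt NY_{12}$ and the Cauchy–Schwarz inequality complete the estimate.

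Subtract (24) from the equation for $\Delta$ and apply (22). For $\delta$ small enough, $|\Delta-Y|_*\le C\varepsilon$. The difference quotient of $F_N$ is $E\,\tau(\bar f'\Delta)$, where $\bar f'$ is the average of $f'(X')$ over the segment. Thus, for all $N$,

$$
\Big|\frac{F_N(t')-F_N(t)}{t'-t}-E\,\tau\big(f'(X)Y\big)\Big|\le C\varepsilon .
$$

The subtracted number does not depend on $t$ or $t'$, and $C$ does not depend on $\varepsilon$. The lemma follows. ∎

&nbsp;

We can now prove the theorem. Continue to suppose that $V''$ is bounded, and let $f\in C_c^\infty$ agree with a polynomial on $[-R_0,R_0]$. Lemma 3 gives $F_N(t)\to\mu_t(f)$, and Lemma 1 gives the derivative of this limit at zero. By Lemma 4, a difference quotient over a small fixed interval approximates $F_N'$ near zero, uniformly in $N$. So (21) yields

$$
\operatorname{Var}_t\operatorname{tr}f(M)\to\mathcal V(f,f)\qquad\text{as }N\to\infty\text{ and }t\to0,
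$$

at arbitrary relative rates.

Weighting by $e^{z\operatorname{tr}f}$ amounts to taking $t=-2z/\beta N$. Taylor's formula then gives, for real $z$,

$$
\log E\,e^{z(\operatorname{tr}f-E\operatorname{tr}f)}=z^2\int_0^1(1-y)\operatorname{Var}_{-2yz/\beta N}\operatorname{tr}f\;dy\;\longrightarrow\;\tfrac12z^2\,\mathcal V(f,f).
$$

This is the Gaussian limit. Linear combinations give the joint statement. The matrix $\Gamma^{-1}$ is invertible and proportional to a limiting covariance matrix, so it is positive definite.

For a general test function $g$, (8) and Lemma 3 give

$$
\limsup_{N\to\infty}\operatorname{Var}\operatorname{tr}g(M)\le\frac2{\beta\kappa}\,\mu_W(g'^2).
$$

Also $\mathcal V(g,g)\le C\sup_{[-R_0,R_0]}|g'|^2$, by Parseval's identity. Approximation by polynomials in $C^1[-R_0,R_0]$ therefore extends the result to the stated class.

Finally, if $V''$ is unbounded, change $V$ outside $[-R_0,R_0]$ so that its second derivative is bounded and still at least $\kappa$. The two matrix laws agree when conditioned on $\|M\|\le R_0$. By (10), the complementary event contributes an exponentially small amount to every moment of our statistics. The solution of (4) for the modified potential is supported where the potentials agree, so by (12) and (13) it also solves (4) for $V$. This completes the proof. ∎

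In closing, let me return to the quartic example, with even $V$ and $u=\frac12\kappa s^2+\frac14gs^4$, $g>0$. By (16),

$$
\lambda=\kappa+g\,\frac{\nu_\theta(|s|^4)}{\nu_\theta(|s|^2)} .
$$

The ratio has strictly negative derivative in $\theta$ by the Cauchy–Schwarz inequality, and $q$ has strictly negative derivative as well. Hence $\chi=d\lambda/dq>0$ along the family $\nu_\theta$, and $r_2>0$ in (7). An arbitrarily weak quartic term in the entries thus changes the correlation (1). However strong that term is, the change is confined to the two lowest modes.
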